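\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\back}{\operatorname{back}}
\renewcommand{\setminus}{\smallsetminus}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{IntroRigid}{Theorem~\ref{Thm:Rigid}}
\newtheorem*{IntroBall}{Proposition~\ref{Prop:Ball}}
\newtheorem*{IntroLines}{Theorem~\ref{Thm:Lines}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Twist lines and the rigidity of curve complexes}
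\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rafi and Schleimer that the
curve complex is quasi-isometrically rigid. It uses neither the
quasi-isometric rigidity of the mapping class group nor the
connectivity of the space of ending laminations. Instead, curves are
recognized as lines that separate an asymptotic cone.
\end{abstract}

\maketitle

\section{Introduction}

The curve complex $\calC(S)$ records which simple closed curves on a
surface $S$ can be made disjoint. Masur and Minsky \cite{MM1,MM2}
showed that it is Gromov hyperbolic and that, together with the curve
complexes of subsurfaces, it governs the coarse geometry of the
mapping class group. A quasi-isometry has no evident reason to respect
disjointness. Nevertheless Rafi and Schleimer \cite{RS} proved the
following. Here $S$ is compact, connected and orientable, of genus
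$\mathsf g$ with $\mathsf b$ boundary components, and
$\xi(S)=3\mathsf g-3+\mathsf b$ is its \emph{complexity}.

\begin{IntroRigid}
Let $\xi(S)\ge2$ and let $f$ be a quasi-isometry of $\calC(S)$. Then
there is a simplicial automorphism $\phi$ of $\calC(S)$ with
$\sup_a d_S(f(a),\phi(a))<\infty$.
\end{IntroRigid}

The statement fails in complexity one, where $\calC(S)$ is the Farey
graph. For its application to the quasi-isometric classification of
curve complexes, see \cite{RS}.

The proof in \cite{RS} is a reduction to two deep theorems. The first
is Gabai's, that the space of ending laminations is connected
\cite{Gabai}. It is used to lift $f$ to the mapping class group. The
second is the quasi-isometric rigidity of that group, due to
Behrstock, Kleiner, Minsky and Mosher \cite{BKMM}; see also
Hamenst\"adt \cite{Ham}. Wright \cite{Wright} has since given a
combinatorial proof of the first. Bowditch \cite{Bow} and Behrstock,
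Hagen and Sisto \cite{BHS} have given new proofs of the second; these,
like \cite{BKMM}, rest on a structure theory for flats or quasiflats
of top dimension.

Our purpose is to dispense with both theorems. From coarse geometry we
assume only the Masur--Minsky theory and Behrstock's inequality, as
listed in Section~\ref{Sec:Background}. We need no laminations,
homology, medians or quasiflats, and we do not need Ivanov's
description of the automorphisms of $\calC(S)$.

\subsection*{Outline of the paper}
We begin by pushing paths outward with Dehn twists.

\begin{IntroBall}
The complement of any ball in $\calC(S)$ is connected.
\end{IntroBall}

In Section~\ref{Sec:Lift} this is used to lift $f$ to a quasi-isometry
of the mapping class group $G$, and hence to a homeomorphism $\Phi$ of
an asymptotic cone $\calX$ of $G$. Cosets of the group generated by a
Dehn twist limit to \emph{twist lines} in $\calX$. Call a curve, and
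its twist lines, \emph{good} if the curve is nonseparating or cuts off
a pair of pants. In Section~\ref{Sec:Separate} we check that good
twist lines separate $\calX$. The main point of the paper is that the
converse has a very short proof.

\begin{IntroLines}
Suppose that a line $\Lambda\subset\calX$ separates $(x_n)$ from
$(y_n)$, and that $d_S(x_n,y_n)$ is bounded. Then $\Lambda$ is a good
twist line.
\end{IntroLines}

Thus $\Phi$ permutes the good twist lines, and in
Section~\ref{Sec:Rigid} we read off $\phi$ from this permutation. No
uniform estimate has to be brought back from the cone, because the
Bounded Geodesic Image Theorem already forces $\phi(a)$ to be close to
$f(a)$. We treat only those quasi-isometries of $G$ that come from
$\calC(S)$, so we do not reprove the rigidity of $G$.

\begin{remark}
Several ideas are borrowed. Proposition~\ref{Prop:Ball} was deduced
from Gabai's theorem in \cite{RS}, and Wright \cite{Wright} proved
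sharper results. Pushing paths outward by means of the Bounded
Geodesic Image Theorem, and the use of pentagons, are as in his paper,
where good curves are called essentially non-separating. Our induction
is different, and avoids his analysis of the graph of such curves.
Lifting $f$ by means of detours around a ball is the idea of
\cite{RS}, generalized by Russell in the appendix to \cite{GHPS}; we
carry it out with curves in place of laminations. That good twist
lines separate is a special case of work of Behrstock and Minsky
\cite{BM}, building on \cite{Beh}; we include a direct proof.
Separation in asymptotic cones was used to prove rigidity by Kapovich
and Leeb \cite{KL}. The final extension from good curves to all curves
is of a familiar kind; compare \cite{Irmak}. To our knowledge
Theorem~\ref{Thm:Lines}, and its use in place of flats, are new.
\end{remark}

\section{Background}
\label{Sec:Background}

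\subsection*{Curves and domains}
Throughout, $\xi(S)\ge2$. A \emph{curve} is an isotopy class of
essential, non-peripheral simple closed curves. Two curves
\emph{cross} if their geometric intersection number is positive.
Distinct curves that do not cross are \emph{neighbors}. We identify
the flag complex $\calC(S)$ with the graph of this relation, and write
$\calB(z,r)$ for a closed ball. A set of curves is \emph{connected} if
it spans a connected subgraph.

A \emph{domain} is a connected essential subsurface of complexity at
least one, or an annulus about a curve, up to isotopy. It is
\emph{strict} if it is not $S$. A curve \emph{misses} a domain if it
can be isotoped off it, and otherwise \emph{cuts} it. A curve $a$ is
\emph{good} if exactly one component $Y$ of $S\setminus a$ is not a
pair of pants. In that case $a$ is the only curve missing $Y$.

Let $G=\MCG(S)$ be the orientation-preserving mapping class group,
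with a word metric $d_G$. We write $T_a$ for the Dehn twist about $a$
and $G_a$ for the stabilizer of $a$.

\subsection*{Projections}
Each domain $Y$ has a curve complex $\calC(Y)$, and each curve $x$
cutting $Y$ has a subsurface projection $\pi_Y(x)\subset\calC(Y)$; see
\cite{MM2}. Fix a complete clean marking $\mu$ and a base curve $o$ of
$\mu$. For $g\in G$ put $\pi_Y(g)=\pi_Y(g\mu)$. Let $d_Y(x,y)$ be the
diameter of $\pi_Y(x)\cup\pi_Y(y)$. For the annulus about $a$ we write
$d_a$. Part (d) below is from \cite{Beh}, and the rest is from
\cite{MM1,MM2}.

\begin{theorem}
\label{Thm:MM}
There is a constant $M=M(S)$ such that the following hold.
\begin{enumerate}
\item[(a)] Each $\calC(Y)$ is connected, unbounded and Gromov
hyperbolic. Pseudo-Anosov maps of $Y$ have quasi-geodesic orbits in
it.
\item[(b)] If two curves $x,y$ cut $Y$ and do not cross, then
$d_Y(x,y)\le M$. If $x,y\in G$, then $d_Y(x,y)\le Md_G(x,y)+M$.
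\item[(c)] \textup{(Bounded Geodesic Image.)} Let $Z$ be a strict
domain of the nonannular domain $Y$. If $x,y\in G$ and $d_Z(x,y)>M$,
then every geodesic in $\calC(Y)$ from $\pi_Y(x)$ to $\pi_Y(y)$ has a
vertex missing $Z$. For $Y=S$ this also holds for curves $x,y$
cutting $Z$.
\item[(d)] If $\partial Y$ cuts $Z$ and $\partial Z$ cuts $Y$, then
$\min\{d_Y(x,\partial Z),d_Z(x,\partial Y)\}\le M$ for all $x\in G$.
\item[(e)] For each large enough $K$, the sum of those $d_Y(x,y)$ that
exceed $K$ agrees with $d_G(x,y)$, up to multiplicative and additive
errors independent of $x,y\in G$.
\end{enumerate}
\end{theorem}

Applying (e) with two thresholds, we find for each $C$ a $C'$ such
that
\begin{equation}
\label{Eqn:Compare}
\begin{gathered}
\text{if } d_Y(x,x')\le d_Y(y,y')+C\text{ for all }Y,\\
\text{then } d_G(x,x')\le C'd_G(y,y')+C'.
\end{gathered}
\end{equation}
We also use two elementary properties of projections. For a fixed
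curve $a$,
\begin{equation}
\label{Eqn:Fixed}
d_Y(1,a)\text{ is bounded as $Y$ ranges over the domains cut by $a$.}
\end{equation}
Also $\langle T_a\rangle$ acts coboundedly on the complex of the
annulus about $a$, and
\begin{equation}
\label{Eqn:Twist}
d_a(x,T_a^nx)=|n|+O(1),\qquad d_Y(1,T_a^n)=O(1).
\end{equation}
Here $x$ is an element of $G$ or a curve crossing $a$, the domain $Y$
is any other than that annulus, and the errors depend only on $a$.

\begin{lemma}
\label{Lem:Neighbor}
Let $u,v$ be curves that do not cross, possibly equal, and let
$w\notin\{u,v\}$. Unless $u$ and $v$ lie in different components of
$S\setminus w$, some neighbor of $w$ crosses both.
\end{lemma}

\begin{proof}
Both $u$ and $v$ cut some component $Y$ of $S\setminus w$ that is not
a pair of pants. By Theorem~\ref{Thm:MM}(a,b), any curve far enough
out in $\calC(Y)$ will do.
\end{proof}

\subsection*{Hierarchy paths}
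The markings in a resolution of a hierarchy form a quasi-geodesic.
Their bases move monotonically along a geodesic of $\calC(S)$, and
their projections to each $\calC(Y)$ stay near a geodesic
\cite[Sections 4--6]{MM2}; see also \cite[Section 5]{Minsky} and
\cite[Section 1]{BM}. As there are finitely many $G$--orbits of
markings, we may state this as follows, after increasing $M$.

\begin{theorem}
\label{Thm:Hierarchy}
There is a finite set of curves $\calA$ with the following property.
Any $x,y\in G$ are joined by a sequence $x=g_0,\dots,g_N=y$, with
$d_G(g_i,g_{i+1})\le M$ and $N\le Md_G(x,y)+M$, such that:
\begin{enumerate}
\item[(a)] $d_Y(x,g_i)\le d_Y(x,y)+M$ for all $i$ and $Y$;
\item[(b)] there are a geodesic $b^0,\dots,b^l$ in $\calC(S)$ and a
division of the sequence into consecutive nonempty blocks, numbered
$0,\dots,l$, with $g_i^{-1}b^j\in\calA$ whenever $g_i$ is in
block~$j$.
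\end{enumerate}
\end{theorem}

\subsection*{The asymptotic cone}
Let $\omega$ be a nonprincipal ultrafilter on the positive integers;
``almost every'' refers to $\omega$. Let $G^*$ be the group of
sequences $g=(g_n)$ in $G$ with $d_G(1,g_n)=O(n)$. The \emph{asymptotic
cone} $\calX$ is the metric quotient of $G^*$ for the pseudometric
$\lim_\omega d_G(x_n,y_n)/n$. It is a geodesic space on which $G^*$
acts transitively by isometries. The constant sequences give a
basepoint $e$. A quasi-isometry of $G$ induces a bi-Lipschitz
homeomorphism of $\calX$ fixing $e$.

A \emph{line} is a closed subset $\Lambda\subset\calX$ homeomorphic to
$\RR$. It \emph{separates} $x$ from $y$ if $\calX\setminus\Lambda$ is
a disjoint union of open sets $U\ni x$ and $V\ni y$.

Let $L_c$ and $P_c$ be the sets of points represented by sequences in
$\langle T_c\rangle$ and in $G_c$. For $g\in G^*$ we call $gL_c$ a
\emph{twist line}, \emph{good} if $c$ is good, and we call $gP_c$ a
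\emph{product region}. By \eqref{Eqn:Twist} and
Theorem~\ref{Thm:MM}(b), twist lines are bi-Lipschitz copies of $\RR$.
Likewise, if $c$ and $c'$ are neighbors then
$\langle T_c,T_{c'}\rangle$ gives a bi-Lipschitz plane in
$P_c\cap P_{c'}$. The region $gP_c$ depends only on the curves $g_nc$,
for almost every $n$: if $g_nc=g_n'c'$, then $g_nG_c$ and
$g_n'G_{c'}$ differ by right multiplication by a fixed element.

By \cite[Lemma 2.1]{BM}, a direct consequence of
Theorem~\ref{Thm:MM}(e), the space $(G_c,d_G)$ is quasi-isometric to
$\ZZ\times\prod\MCG(Y)$. Here $Y$ runs over the components of
$S\setminus c$ other than pants, and the cosets of
$\langle T_c\rangle$ correspond to the copies of $\ZZ$. So there is a
homeomorphism
\begin{equation}
\label{Eqn:Product}
gP_c\cong\RR\times Q,
\end{equation}
where $Q$ is the product of the cones of the groups $\MCG(Y)$, and
each fiber $\RR\times\{q\}$ is a translate of $L_c$. The space $Q$ is
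connected, and \emph{no nonempty open subset of $Q$ is separable}.
Indeed, high powers of two independent pseudo-Anosov maps generate an
undistorted free subgroup of $\MCG(Y)$. Its cone is a tree with
uncountably many rays branching at the basepoint, and $Q$ is
homogeneous.

\section{The complement of a ball is connected}
\label{Sec:Ball}

\begin{proposition}
\label{Prop:Ball}
The complement of any ball in $\calC(S)$ is connected.
\end{proposition}

We will replace an unwanted vertex of a path by a detour, and then
twist the detour many times about that vertex. The twisting fixes the
two ends of the detour. Two lemmas supply the detours.

\begin{lemma}
\label{Lem:One}
For any curve $v$, the set $\Gamma$ of curves crossing $v$ is
connected.
\end{lemma}

\begin{proof}
First let $\xi(S)=2$. Since $\calC(S_{1,2})\cong\calC(S_{0,5})$
\cite{Luo}, we may take $S$ to be the five-holed sphere. Then
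$\calC(S)$ has no cycles of length three or four. The neighbors of a
curve $w$ are the vertices of the Farey graph of a four-holed sphere,
and if $p,p'$ are adjacent in this Farey graph then the path $p,w,p'$
lies in a pentagon.

For each neighbor $w$ of $v$, let $K_w\subset\Gamma$ be the set of
neighbors of $w$ other than $v$. Following a geodesic toward $v$ joins
any curve of $\Gamma$ to some $K_w$. If $p,p'\in K_w$ are Farey
adjacent, the pentagon $w,p,q,q',p'$ has $q,q'\in\Gamma$, as there are
no four-cycles. The Farey graph has no cut vertex, so $K_w$ lies in
one component of $\Gamma$. If $w,w'$ are Farey adjacent neighbors of
$v$, a pentagon through $w,v,w'$ has an edge from $K_w$ to $K_{w'}$.
Thus $\Gamma$ is connected.

Now let $S$ be arbitrary, and let $Z$ be a domain of complexity two
cut by $v$. We claim that $\Gamma\cap\calC(Z)$ is connected. This is
clear if it is all of $\calC(Z)$. Otherwise the curves of $Z$ not
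crossing $v$ fill a proper subsurface of $Z$; let $c\in\calC(Z)$ be a
boundary curve of it. The curves of $Z$ crossing $c$ lie in $\Gamma$
and form a connected set. Since $c\notin\Gamma$, every curve of
$\Gamma\cap\calC(Z)$ has a neighbor in that set, by
Lemma~\ref{Lem:Neighbor} applied in $Z$. This proves the claim.

Finally let $x,y\in\Gamma$. Take pants decompositions
$\Pi_0\ni x,\ \Pi_1,\dots,\Pi_n\ni y$, each differing from the next in
at most one curve \cite{HT}. Choose $x_i\in\Gamma$ crossing no curve
of $\Pi_i\setminus\{v\}$, with $x_0=x$ and $x_n=y$. (If
$v\notin\Pi_i$ use a curve of $\Pi_i$; otherwise use a transversal to
$v$.) Neither $x_i$ nor $x_{i+1}$ crosses
$(\Pi_i\cap\Pi_{i+1})\setminus\{v\}$, which has at least $\xi(S)-2$
curves. So if $x_i$ and $x_{i+1}$ cross, they lie in a domain of
complexity two, and the claim joins them in $\Gamma$.
\end{proof}

\begin{lemma}
\label{Lem:Two}
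If $u$ and $v$ are neighbors, the set of curves crossing both is
connected.
\end{lemma}

\begin{proof}
For a domain $Y$ missed by $v$, let $\Gamma(Y)$ be the set of curves
that cross $v$ and cut $Y$. We show that $\Gamma(Y)$ is connected, by
downward induction on $\xi(Y)$. The lemma is the case of the annulus
about $u$.

Let $c$ be a curve of $\partial Y$. By Lemmas~\ref{Lem:Neighbor}
and~\ref{Lem:One}, any two curves of $\Gamma(Y)$ are joined by a path
each of whose vertices lies in $\Gamma(Y)$ or crosses $c$. Suppose a
vertex $p$ of such a path is not in $\Gamma(Y)$. Then $p$ crosses $c$
but not $v$. So $Y$ and $p$ fill a domain $Y'$ of larger complexity,
again missed by $v$.

Let $w,w'$ be the vertices before and after $p$. Each lies in
$\Gamma(Y)$ or, crossing $c$, has a neighbor in $\Gamma(Y)$ by
Lemma~\ref{Lem:Neighbor}. As $\Gamma(Y)\subset\Gamma(Y')$, induction
gives a path from $w$ to $w'$ with interior in $\Gamma(Y')$. Apply
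$T_p^n$, which fixes $w$, $w'$ and $v$. An interior vertex that does
not cross $p$ is fixed, and it cuts $Y$ because it cuts $Y'$. An
interior vertex that crosses $p$ is sent, for large $n$, to a curve
crossing $c$, by \eqref{Eqn:Twist} and Theorem~\ref{Thm:MM}(b). So we
can replace $p$ by vertices of $\Gamma(Y)$. Repeat until no such $p$
is left.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Ball}]
Call the distance from the center $z_0$ of the ball the \emph{level}.
We show by induction that the curves of level at least $k$ form a
connected set. Lemma~\ref{Lem:One} is the case $k=2$, and with
Lemma~\ref{Lem:Neighbor} it gives the case $k=1$. So let $k\ge2$, and
consider a path at level at least $k$ whose endpoints have level
greater than $k$. We must remove its vertices of level $k$. Write
$\back(z)$ for the set of neighbors of $z$ of level $k-1$.

Pick a curve $u$ of level $k-1$ with a neighbor on the path. Among
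such neighbors choose $v$ so that the component of $S\setminus v$
containing $u$ has least complexity. Let $w,w'$ be the vertices before
and after $v$. By this choice, $u$ and $v$ do not lie in different
components of $S\setminus w$ or of $S\setminus w'$. So
Lemmas~\ref{Lem:Neighbor} and~\ref{Lem:Two} give a path from $w$ to
$w'$ whose interior vertices cross $u$ and $v$. After applying a high
power of $T_v$, each interior vertex $z$ also has $d_v(z_0,z)>M$.
Substitute this path for $v$.

By Theorem~\ref{Thm:MM}(c), every geodesic from $z_0$ to such a $z$
has a vertex that does not cross $v$. That vertex has level at least
$k-1$ and is not $z$. Hence $z$ has level at least $k$, and
$\back(z)\subset\back(v)$. Moreover $z$ crosses $u\in\back(v)$ but no
curve of $\back(z)$. So the subsurface filled by $\back(z)$, which may
be empty or disconnected, is strictly smaller than the one filled by
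$\back(v)$. Descending chains of such subsurfaces have bounded length,
and each step replaces one vertex by finitely many. So the process
stops, and then no vertex has level $k$.
\end{proof}

\section{Lifting to the mapping class group}
\label{Sec:Lift}

Say that $F\colon G\to G$ is a \emph{lift} of
$f\colon\calC(S)\to\calC(S)$ if $d_S(F(g)o,f(go))$ is bounded.

\begin{theorem}
\label{Thm:Lift}
Coarsely inverse quasi-isometries $f,\bar f$ of $\calC(S)$ have lifts
$F,\bar F$ that are coarsely inverse quasi-isometries of $G$.
\end{theorem}

\begin{proof}
After a bounded change, $f$ and $\bar f$ take values in the orbit
$Go$. Let $q$ bound their multiplicative and additive constants.
Everything below is done for $\bar f$ as well as for $f$, with the
same constants.

Fix a pseudo-Anosov $\theta\in G$ and an integer $k>0$, to be chosen
shortly. Given $g\in G$, pick $x_\pm\in G$ with
$x_\pm o=f(g\theta^{\pm k}o)$. The curves $f(g\theta^jo)$ form a
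uniform quasi-geodesic. So by Theorem~\ref{Thm:Hierarchy}(b) and the
stability of quasi-geodesics, the hierarchy path from $x_+$ to $x_-$
has a term $F(g)$ with $F(g)o$ close to $f(go)$. The bound does not
depend on $g$ or $k$. Hence there is an $E$, independent of $k$, that
bounds the diameters of
\[
\{F(g)o,\ F(gs)o,\ f(go),\ f(gso)\}
\quad\text{and}\quad
\{go,\ \bar f(F(g)o),\ \bar F(F(g))o\}
\]
for all $g\in G$ and all generators $s$.

Put $r=2E+1$. Call a strict domain $Y$ \emph{near} $z$ if the curves
of $\partial Y$ lie in $\calB(z,r)$. Choose $R$ so that curves more
than $R$ apart have images more than $r+2q+1$ apart. Now choose $k$ so
that $\theta^{\pm k}o\notin\calB(o,R)$. We claim that for each curve
$y\notin\calB(o,R)$ there is a constant $C_y$ with
\begin{equation}
\label{Eqn:Near}
d_Y(F(g),f(gy))\le C_y
\quad\text{for all $g\in G$ and all $Y$ near $f(go)$.}
\end{equation}

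To see this, fix a path from $y$ to $\theta^ko$ outside $\calB(o,R)$,
using Proposition~\ref{Prop:Ball}. Apply $g$, then $f$, and join
consecutive images by geodesics. The result is a path at most $2q$
times as long, all of whose vertices cut $Y$. By
Theorem~\ref{Thm:MM}(b), $d_Y(f(gy),x_+)$ is bounded in terms of $y$
alone. Taking $y=\theta^{-k}o$ bounds $d_Y(x_-,x_+)$, and so
Theorem~\ref{Thm:Hierarchy}(a) bounds $d_Y(x_+,F(g))$. This proves
\eqref{Eqn:Near}.

Next we show that $F$ is coarsely Lipschitz. By \eqref{Eqn:Compare} it
suffices to bound $d_Y(F(g),F(gs))$ uniformly, for each generator $s$.
By Theorem~\ref{Thm:MM}(c) and the choice of $E$, we need only
consider $Y$ near both $f(go)$ and $f(gso)$. Fix $y$ with
$y,sy\notin\calB(o,R)$. Then
\[
d_Y(F(g),F(gs))\le d_Y(F(g),f(gsy))+d_Y(f(gsy),F(gs))\le C_{sy}+C_y.
\]

It remains to bound $d_G(\bar F(h),g)$, where $h=F(g)$. As before, it
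suffices to bound $d_Y(\bar F(h),g)$ for $Y$ near $\bar f(ho)$. Fix
$t\in G$ and put $y=h^{-1}F(gt)o$, so that $\bar f(hy)$ is within $E$
of $gto$. If $d_S(o,to)$ is large enough then, for every $g$, we have
$y\notin\calB(o,R)$ and every curve of $\calB(gto,E)$ cuts $Y$. Since
$F$ is coarsely Lipschitz, $y$ takes only finitely many values as $g$
varies. So the three terms on the right of
\[
d_Y(\bar F(h),g)\le
d_Y(\bar F(h),\bar f(hy))+d_Y(\bar f(hy),gto)+d_Y(gto,g)
\]
are bounded by \eqref{Eqn:Near} for $\bar F$, by
Theorem~\ref{Thm:MM}(b), and by \eqref{Eqn:Fixed}, respectively.
\end{proof}

\section{Good twist lines separate}
\label{Sec:Separate}

Let $a$ be a good curve, and let $Y$ be the component of
$S\setminus a$ that is not a pair of pants. Fix $\psi\in G_a$ that is
supported on $Y$ and pseudo-Anosov there. For $g\in G$ let $\eta(g)$
be an integer $j$ minimizing $d_Y(g,\psi^j)$, chosen so that
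$\eta(\psi g)=\eta(g)+1$. This is a closest point projection to a
quasi-geodesic in $\calC(Y)$, so $\eta$ is coarsely Lipschitz.
Constants in this section may depend on $a$ and $\psi$.

\begin{lemma}
\label{Lem:Bottleneck}
There are constants $K,C$ such that if $\eta(x)\ge j+K$ and
$\eta(y)\le j-K$, then
$d_G(x,\psi^j\langle T_a\rangle)\le Cd_G(x,y)+C$.
\end{lemma}

\begin{proof}
We may assume $j=0$. By hyperbolicity, once $K$ is large the
projections of $y$, $\psi^{-K}$, $1$, $\psi^K$, $x$ lie in this order
along a quasi-geodesic of $\calC(Y)$ with constants independent of
$K$. Fix $K$ so large that $d_Y(x,y)>2M$, and that geodesics from
$\pi_Y(y)$ to $\pi_Y(\psi^{-K})$ are more than two away from geodesics
from $\pi_Y(\psi^K)$ to $\pi_Y(x)$. We claim that
\[
d_Z(x,1)\le d_Z(x,y)+O(1)
\]
for every domain $Z$ other than the annulus about $a$.

For $Z=Y$ this follows from the order of the five points. For $Z=S$ it
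holds because geodesics from $xo$ to $yo$ pass through $a$, by
Theorem~\ref{Thm:MM}(c). Since $a$ is good only two cases remain, and
in each it is enough to bound one of $d_Z(x,1)$ and $d_Z(y,1)$.

Suppose $Z$ is a strict domain of $Y$. The vertices missing $Z$ have
diameter at most two in $\calC(Y)$. By Theorem~\ref{Thm:MM}(c), one of
$d_Z(x,\psi^K)$ and $d_Z(y,\psi^{-K})$ is at most $M$. Also
$d_Z(\psi^{\pm K},1)=O(1)$.

Suppose $Z$ is strict and cut by $a$. Then $\partial Z$ cuts $Y$, and
one of $d_Y(x,\partial Z)$ and $d_Y(y,\partial Z)$ exceeds $M$. By
Theorem~\ref{Thm:MM}(d), one of $d_Z(x,a)$ and $d_Z(y,a)$ is at most
$M$. Also $d_Z(a,1)=O(1)$ by \eqref{Eqn:Fixed}. This proves the claim.

Choose $m$ with $d_a(x,T_a^m)=O(1)$. The claim and \eqref{Eqn:Twist}
give $d_Z(x,T_a^m)\le d_Z(x,y)+O(1)$ for all $Z$. Now apply
\eqref{Eqn:Compare}.
\end{proof}

\begin{proposition}
\label{Prop:Separate}
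The line $L_a$ separates $(\psi^n)$ from $(\psi^{-n})$.
\end{proposition}

\begin{proof}
The function $\eta_\omega(x)=\lim_\omega\eta(x_n)/n$ is continuous on
$\calX$. It vanishes on $L_a$ and equals $\pm1$ at $(\psi^{\pm n})$.
Let $U=\{\eta_\omega>0\}$. It suffices to show
$\overline U\subset U\cup L_a$.

For $x\in U$ and $y\notin U$, apply Lemma~\ref{Lem:Bottleneck} to
$x_n,y_n$ with $j_n=\max\{\eta(y_n),0\}+K$. Since
$\lim_\omega j_n/n=0$ and $\psi$ commutes with $T_a$, we get
$d(x,L_a)\le Cd(x,y)$. If $y\in\overline U$, letting $x$ tend to $y$
gives $y\in L_a$.
\end{proof}

\section{Separating lines are twist lines}

\begin{theorem}
\label{Thm:Lines}
Suppose that a line $\Lambda\subset\calX$ separates $(x_n)$ from
$(y_n)$, and that $d_S(x_n,y_n)$ is bounded. Then $\Lambda$ is a good
twist line.
\end{theorem}

\begin{proof}
Write $\calX\setminus\Lambda=U\sqcup V$, with $(x_n)\in U$ and
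$(y_n)\in V$. We first find a product region meeting both $U$ and $V$.
Join $x_n$ to $y_n$ by a hierarchy path; it has length $O(n)$. Its
geodesic $b_n^0,\dots,b_n^l$ has bounded length, so $l$ is the same
for almost every $n$. As $\calA$ is finite, each sequence $(b_n^j)$
determines a product region $P^j$, with $(x_n)\in P^0$ and
$(y_n)\in P^l$.

For $j<l$ let $g_n$ be the last term of block $j$. The neighbors
$g_n^{-1}b_n^j$ and $g_n^{-1}b_n^{j+1}$ range over a finite set, so
for almost every $n$ they are fixed neighbors $c$ and $c'$. Thus
$P^j\cap P^{j+1}=g(P_c\cap P_{c'})$ contains a plane. A plane does not
lie in $\Lambda$, so this intersection meets $U\cup V$. It follows
that some $P=P^j$ meets both $U$ and $V$.

Write $P=\RR\times Q$ as in \eqref{Eqn:Product}. Let $Q_U$ and $Q_V$
be the sets of $q\in Q$ whose fiber $\RR\times\{q\}$ lies in $U$ and
in $V$, respectively. Fibers are connected, so the complement of
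$Q_U\cup Q_V$ is the projection of $\Lambda\cap P$. This is separable,
and so has empty interior. Hence $Q_U\cup Q_V$ is dense. The
projections of $U\cap P$ and $V\cap P$ are open and nonempty, so $Q_U$
and $Q_V$ are both nonempty. Since $Q$ is connected, their closures
share a point $q$. Then
\[
\RR\times\{q\}\subset\overline U\cap\overline V\subset\Lambda.
\]
A line contained in a line is equal to it, so $\Lambda$ is the twist
line $\RR\times\{q\}$.

Finally, $P\setminus\Lambda$ is disconnected, so $q$ is a cut point of
$Q$. A product of two nontrivial geodesic spaces has no cut point.
Thus $Q$ has only one factor, and $\Lambda$ is good.
\end{proof}

\begin{corollary}
\label{Cor:Lines}
Let $F$ be as in Theorem~\ref{Thm:Lift}. For every $\omega$, the
induced homeomorphism $\Phi$ of $\calX$ takes good twist lines to good
twist lines.
\end{corollary}

\begin{proof}
By Proposition~\ref{Prop:Separate}, a good twist line $gL_a$ separates
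$x=(g_n\psi^n)$ from $y=(g_n\psi^{-n})$. Since $\psi$ fixes $a$, the
distance $d_S(x_n,y_n)$ is bounded. Since $F$ is a lift, so is
$d_S(F(x_n),F(y_n))$. Apply Theorem~\ref{Thm:Lines} to $\Phi(gL_a)$.
\end{proof}

\section{From twist lines to an automorphism}
\label{Sec:Rigid}

\begin{theorem}
\label{Thm:Rigid}
Let $\xi(S)\ge2$ and let $f$ be a quasi-isometry of $\calC(S)$. Then
there is a simplicial automorphism $\phi$ of $\calC(S)$ with
$\sup_a d_S(f(a),\phi(a))<\infty$.
\end{theorem}

\begin{proof}
Take $F$, $\bar F$ and $\Phi$ as above; then $\bar F$ induces
$\Phi^{-1}$. For a sequence of curves $b=(b_n)$, possibly constant,
define
\[
\tau_b(x)=\lim\nolimits_\omega d_{b_n}(1,x_n)/n.
\]
This is a Lipschitz function on $\calX$ vanishing at $e$. From
\eqref{Eqn:Twist} we have:
\begin{itemize}
\item[$(*)$] If $b_n=g_nc$ for almost every $n$, then on $gL_c$ the
function $\tau_b$ is unbounded and has at most one zero. Otherwise it
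is constant on $gL_c$.
\end{itemize}

\medskip\noindent\emph{Defining $\phi$ on good curves.}
Let $a$ be good, and put $z_n=F(T_a^n)$. Choose a curve $b_n$
maximizing $d_{b_n}(1,z_n)$; this choice does not involve $\omega$.
Since $d_G(z_n,z_{n+1})$ is bounded, $b_{n+1}$ attains the same
maximum up to a bounded error.

By Corollary~\ref{Cor:Lines}, $\Phi(L_a)=gL_c$ with $c$ good. This
line contains the distinct points $e$ and $z=(z_n)$, and we may choose
$g$ to represent $e$. By $(*)$ we have $\tau_{(g_nc)}(z)>0$. By
maximality $\tau_{(b_n)}(z)$ and $\tau_{(b_{n+1})}(z)$ are positive
too. So, by $(*)$ again, $b_n=g_nc=b_{n+1}$ for almost every $n$.
Thus the set $\{n: b_n\ne b_{n+1}\}$ belongs to no nonprincipal
ultrafilter, and so is finite. Let $\phi(a)$ be the eventual value of
$b_n$. It is a good curve. As $g_nT_c^m=T_{\phi(a)}^mg_n$ for almost
every $n$, and $g$ represents $e$, we have
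\[
\Phi(L_a)=L_{\phi(a)}.
\]
Distinct curves have distinct lines, by $(*)$. So the same
construction for $\bar F$ gives an inverse, and $\phi$ permutes the
good curves.

\medskip\noindent\emph{The distance to $f$.}
There are finitely many orbits of curves, so we may choose $h\in G$
with $ho$ uniformly close to $a$. Then all the curves $F(T_a^nh)o$ are
close to $f(a)$, with a bound independent of $a$ and $n$. The sequence
$F(T_a^nh)$ represents $z$, and $\tau_{\phi(a)}(z)>0$. So
$d_{\phi(a)}(F(h),F(T_a^nh))>M$ for some $n$. By
Theorem~\ref{Thm:MM}(c), $\phi(a)$ is within one of a geodesic from
$F(h)o$ to $F(T_a^nh)o$. This bounds $d_S(f(a),\phi(a))$ independently
of $a$.

\medskip\noindent\emph{Neighbors go to neighbors.}
Let $a,a'$ be good neighbors and put $t=(T_{a'}^n)\in G^*$. The two
twists commute, so $tL_a$ is at finite Hausdorff distance from $L_a$.
Hence $\Phi(tL_a)$ is a twist line $gL_c$ at finite Hausdorff distance
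from $L_{\phi(a)}$. Choose $g$ to represent $\Phi(te)$, which is a
point of $L_{\phi(a')}$ other than $e$. The function $\tau_{\phi(a)}$
is unbounded on $gL_c$, so $g_nc=\phi(a)$ for almost every $n$. If
$\phi(a)$ crossed $\phi(a')$, then \eqref{Eqn:Fixed} would give
\[
d_{\phi(a')}(1,g_n)\le
d_{\phi(a')}(1,\phi(a))+d_{\phi(a')}(g_nc,g_n)=O(1).
\]
Then $\tau_{\phi(a')}$ would have two zeros on $L_{\phi(a')}$,
contrary to $(*)$. So $\phi$ takes good neighbors to neighbors, and by
symmetry so does $\phi^{-1}$.

\medskip\noindent\emph{The remaining curves.}
Suppose $c$ is not good. Then $S\setminus c$ has two components
$Y_1,Y_2$, neither a pair of pants. Let $N_i(c)$ be the set of good
curves of $S$ in $Y_i$, and let $N(c)=N_1(c)\cup N_2(c)$ be the set of
all good neighbors of $c$. Each $Y_i$ has positive genus or contains
at least three components of $\partial S$, so $N_i(c)$ is nonempty.
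Applying a pseudo-Anosov map of $Y_i$ shows that it is unbounded in
$\calC(Y_i)$. So any two curves cutting $Y_i$ are crossed by a common
member of $N_i(c)$. It follows that:
\begin{enumerate}
\item $c$ is the only curve crossing no member of $N(c)$;
\item $N_1(c)$ and $N_2(c)$ are the classes of the equivalence
relation on $N(c)$ generated by crossing;
\item a curve $c'\ne c$ that is not good is a neighbor of $c$ if and
only if $N(c')$ contains $N_1(c)$ or $N_2(c)$.
\end{enumerate}

The subsurface filled by $\phi(N_1(c))$ is missed by every curve of
$\phi(N_2(c))$. So it has a boundary curve $c'$, and $c'$ crosses no
member of $\phi(N(c))$. If $c'$ were good, $\phi^{-1}(c')$ would
contradict (1). So $c'$ is not good and $\phi(N(c))\subset N(c')$. In
the same way $\phi^{-1}(N(c'))\subset N(c'')$ for some $c''$, and (1)
forces $c''=c$. Hence $\phi(N(c))=N(c')$, and we set $\phi(c)=c'$.

By (1) and symmetry, $\phi$ is now a permutation of all curves. It
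preserves adjacency between good curves and the others by
construction, and among the others by (2) and (3). The same holds for
$\phi^{-1}$, so $\phi$ is a simplicial automorphism. It is uniformly
close to $f$ on good curves, and every curve is within one of a good
curve. So it is uniformly close to $f$ everywhere.
\end{proof}

\end{document}
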